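\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corol}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title{Enumeration of height functions on maps\\ of any genus and face degrees}
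\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We count maps carrying an integer height function, on orientable
  surfaces of any genus, with arbitrary prescribed face degrees and a
  prescribed number of local minima. On the sphere, these maps are
  dual to Eulerian orientations or to partial Eulerian orientations.
  Bousquet-M\'elou and Elvey Price counted planar Eulerian
  orientations with degree four and with unconstrained degrees, and
  asked about more general degrees. We show that the generating series
  is determined, for all degrees and genera, by an explicit system of
  quadratic differential equations. It gives a polynomial time
  algorithm and exact identities for the law of the number of local
  minima. The proof uses a duality between block tridiagonal random
  matrices and the rational Cherednik algebra.
\end{abstract}

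\section{Introduction}
\label{sec:introduction}

Counting maps that carry a model of statistical mechanics is a
classical problem in combinatorics and in two-dimensional quantum
gravity. We consider here integer height functions. Throughout, a map
is a connected graph cellularly embedded in a closed oriented surface,
and it is rooted if one of its corners is distinguished. A
\emph{weakly labelled map} is a map whose vertices carry integer
labels, which differ by at most one along each edge. It is
\emph{strictly labelled} if they differ by exactly one. Unless
otherwise stated, labels are taken up to a global translation. A
vertex is a \emph{local minimum} if it has no neighbor of smaller
label.

Orienting the dual edges so that the larger label is on their left
turns a strictly labelled map into an Eulerian orientation, that is, a
configuration of the ice model. Weakly labelled maps give partial
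Eulerian orientations, in which some edges stay unoriented. Face
degrees become vertex degrees, and local minima become clockwise
faces. On the sphere we obtain all (partial) Eulerian orientations in
this way. In positive genus we obtain the null-homologous ones.

The ice model on planar maps of degree four was studied with matrix
integrals by Kostov \cite{Kos00} and Zinn-Justin \cite{Zin00}, see
also \cite{EZ23}. Weakly labelled planar triangulations are a case of
the $O(2)$ loop model \cite{Kos89}. In combinatorics, the enumeration
of planar Eulerian orientations was proposed by Bonichon,
Bousquet-M\'elou, Dorbec and Pennarun \cite{BBDP17}. Elvey Price and
Guttmann \cite{EG18} found functional equations for degree four and
for unconstrained degrees, and both cases were solved by
Bousquet-M\'elou and Elvey Price \cite{BE20}. The same authors later
included the number of local minima of quadrangulations \cite{BE25},
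and Albenque, Duchi and Schabanel \cite{ADS26} recently gave a tree
bijection in degree four. The last section of \cite{BE20} asks what
happens for more general degrees. One difficulty is that a large face
couples many different labels, so that the associated matrix integrals
have no evident reduction to eigenvalues.

We treat this question in every genus, for the weak and the strict
model. The \emph{size} of a face is its degree in the weak model, and
half of its degree in the strict model. Fix $d\geq1$, and let
$g=(g_1,\dots,g_d)$ be formal variables. For $k\geq1$ we set
\begin{equation}\label{eq:def-F}
  F_k(t,w)=\sum_{\mathfrak m}
  w^{\#\{\text{local minima}\}}\,t^{\#\{\text{other vertices}\}}
  \prod_{f\text{ non-root face}}g_{\text{size}(f)}\ \in\Q[t,w][[g]],
\end{equation}
where the sum is on rooted labelled maps of any genus, whose root face
has size $k$ and whose other faces have size at most $d$. By Euler's
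formula, each monomial of $F_k$ comes from a single genus.

\begin{problem}\label{pb:main}
  Determine the series $F_k$ for arbitrary $d$.
\end{problem}

Labelled maps are known to be related to the tridiagonal model of
Dumitriu and Edelman \cite{DE02}. This was observed for labelled trees
by Abdesselam, Anderson and Miller \cite{AAM14}. Buc-d'Alch\'e
\cite{Buc25} then used the bijection of Bouttier, Fusy and Guitter
\cite{BFG14} to expand the cumulants of the $\beta$-ensemble over
weakly labelled maps of all genera. In that expansion a handle has the
same weight as two local minima. It corresponds to $w=1$ in
\eqref{eq:def-F}, where the genus can no longer be read off. We
separate the two statistics by using blocks of size $w$, and then
solve the resulting model.

To state the solution, put $U(x)=\sum_{k=1}^d g_kx^k/k$ and
\begin{equation}\label{eq:def-v}
  v(x)=\begin{cases}
    x-U'(x)&\text{in the weak model,}\\
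    1+w/x-U'(x)&\text{in the strict model.}
  \end{cases}
\end{equation}
Let $D$ be the operator $Df=-f'-vf$. Given series $u_1,u_2,\dots$ in
$1/x$, we set $u_0=1$ and, for $j\geq1$,
\begin{equation}\label{eq:def-q}
  q_j=u_j^2+\sum_{a=1}^{j}\sum_{b=0}^{a}(-1)^b\,\frac{a+b}{a}\binom ab
  D^{a-b}\bigl(u_{j-a}u_{j+b}\bigr).
\end{equation}
For instance,
\begin{equation*}
  q_1=u_1^2+Du_1-2u_2,\qquad
  q_2=u_2^2+D(u_1u_2)-2u_1u_3+D^2u_2-3Du_3+2u_4 .
\end{equation*}
We prove the following theorem in Section \ref{sec:proof-main}.

\begin{theorem}\label{thm:main}
  In each of the two models, there is a unique sequence
  $(u_j)_{j\geq1}$ in $\Q[t,w][[g,1/x]]$ such that for all $j\geq1$:
  \begin{enumerate}
    \item[(i)] $u_j=j!\binom tj\binom wj\,x^{-j}+O(x^{-j-1})$;
    \item[(ii)] there is no negative power of $x$ in $q_j$ (weak
          model), or in $x^jq_j$ (strict model).
  \end{enumerate}
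  The generating series of labelled maps are given by
  \begin{equation}\label{eq:main}
    \frac wx+\sum_{k\geq1}\frac{F_k(t,w)}{x^{k+1}}=\frac{\partial u_1}{\partial t}.
  \end{equation}
\end{theorem}

The system is triangular. For fixed $d$, it gives the number of
labelled maps with given genus, face degrees and number of local
minima in a number of arithmetic operations that is polynomial in the
number of edges (Remark \ref{rem:complexity}). When $w$ is a positive
integer, $u_j=0$ for $j>w$ and only $w$ equations remain. For $w=1$ we
find the Riccati equation of the $\beta$-ensemble at high temperature,
and the derivative in \eqref{eq:main} is the one used by Spohn
\cite{Spo20} for the Toda chain. Our answer to Problem \ref{pb:main}
is thus a closed system of equations. We do not derive from it
asymptotic estimates, such as those of \cite{BE20} in degree four.

The system has symmetries that are not visible on the maps. Together
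with an identity obtained along the way, they give the following laws.

\begin{corol}\label{corol:laws}
  Choose uniformly a rooted labelled map with given genus and given
  multiset of face degrees. Let $\nu$ be its number of vertices and
  $J$ its number of local minima.
  \begin{enumerate}
    \item In both models, conditionally on $J$, the root vertex has
          maximal label with probability $1/(\nu+1-J)$.
    \item In the weak model, $j\,\Prob(J=j)$ is invariant under
          $j\mapsto\nu+1-j$.
    \item In the strict model, $\E\bigl[J/(\nu+1-J)\bigr]=1/2$.
  \end{enumerate}
\end{corol}

Our random matrices are block tridiagonal ensembles of the type
introduced by Rider and Valk\'o \cite{RV26}. Their weight is also the
squared ground state of the Chern--Simons matrix model of Dorey, Tong
and Turner \cite{DTT16}, whose relation with the
Knizhnik--Zamolodchikov equation and the deformed double current
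algebra is studied in \cite{HLYZ24}. We show that their moments,
continued to a negative number of blocks, are computed in the rational
Cherednik algebra. For blocks of size one, this is a form of the
duality $\beta\leftrightarrow4/\beta$, see \cite{DE06}. In the limit
that counts labelled maps, the Cherednik algebra acquires a large
center \cite{EG02}. The series $u_j$ are then the coefficients of the
wave operator attached by Wilson \cite{Wil98} to a point of the
Calogero--Moser space.

In Section \ref{sec:moments}, we define the block ensembles and derive
their loop equations. We expand their moments over labelled maps in
Section \ref{sec:maps}, and prove the duality in Section
\ref{sec:duality}. In Section \ref{sec:system}, we obtain the
quadratic system and prove Theorem \ref{thm:main} and Corollary
\ref{corol:laws}. The first coefficients are computed in Appendix
\ref{sec:examples}.

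\section{The moments of the block ensembles}
\label{sec:moments}

Fix integers $r,L,c\geq1$ and $s\geq0$, and set
\begin{equation*}
  \eps=r+s,\qquad t=\eps L,\qquad \hbar=1/c .
\end{equation*}
A Laurent polynomial in $(t,r,\eps,\hbar)$ is determined by its values
at such parameters, even if we only allow large $L$. We write
$[k]=\{1,\dots,k\}$, and $\#\sigma$ for the number of cycles of a
permutation $\sigma$.

\begin{definition}\label{def:ensemble}
  For a Hermitian matrix $M$ of size $rL$ and a complex $rL\times r$
  matrix $Z$, let $\Delta=\det(Z,MZ,\dots,M^{L-1}Z)$. The block
  ensemble is the law of $(M,Z)$ with density proportional to
  \begin{equation*}
    \rho=|\Delta|^{2s}\,e^{-\Tr Z^\dagger Z}\rho_0(M),\qquad
    \rho_0(M)=\begin{cases}
      e^{-c\Tr M^2/2}&\text{(weak),}\\
      \det(M)^c\,e^{-c\Tr M}\,\mathbf 1_{M>0}&\text{(strict).}
    \end{cases}
  \end{equation*}
  We set $S_a=Z^\dagger M^aZ$ for $a\geq0$.
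\end{definition}

We put $v_0(x)=x$ in the weak model and $v_0(x)=1-1/x$ in the strict
model, so that $\mathrm d\log\rho_0=-c\Tr(v_0(M)\,\mathrm dM)$.

\subsection{The block tridiagonal model}
\label{sec:tridiagonal}

A Wishart matrix of shape $a\geq r$ is $W=Y^\dagger Y$, where $Y$ is
an $a\times r$ matrix of independent standard complex Gaussian
variables. Its density is proportional to $\det(W)^{a-r}e^{-\Tr W}$,
and Wick's formula gives
\begin{equation}\label{eq:wick}
  \E\prod_{p=1}^kW_{i_pj_p}=\sum_{\sigma\in\Sym_k}a^{\#\sigma}\prod_{p=1}^k\delta_{j_p,i_{\sigma(p)}}.
\end{equation}
For a GUE matrix $A$, with density proportional to $e^{-\Tr A^2/2}$,
the same formula holds with $a=1$ and a sum on involutions without
fixed point.

We define a top level $h$ and shapes $t_i$ by
\begin{equation*}
  \begin{aligned}
    h&=L-1,& t_i&=\eps i&&\text{(weak),}\\
    h&=2L-1,& t_{2i}&=\eps i,\quad t_{2i+1}=\eps i+r+c&&\text{(strict).}
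  \end{aligned}
\end{equation*}
In both cases $t_{h+1}=t$. Let $W_1,\dots,W_{h+1}$ be Wishart matrices
of shapes $t_1,\dots,t_{h+1}$. Let $A_0,\dots,A_h$ be $r\times r$ GUE
matrices in the weak model, and zero in the strict model. All of them
are independent. Let $T=(T_{ij})_{0\leq i,j\leq h}$ be the block
tridiagonal matrix with
\begin{equation*}
  T_{ii}=A_i,\qquad T_{i,i-1}=T_{i-1,i}=W_i^{1/2}.
\end{equation*}
The next statement is a variant of the constructions of
\cite{BV16,RV26}.

\begin{prop}\label{prop:tridiagonal}
  We can couple $(M,Z)$ with these matrices so that $S_0=W_{h+1}$ and,
  for all $k\geq1$,
  \begin{equation*}
    \begin{aligned}
      \Tr M^k&=\hbar^{k/2}\Tr T^k,& S_k&=\hbar^{k/2}S_0^{1/2}(T^k)_{hh}S_0^{1/2}&&\text{(weak),}\\
      \Tr M^k&=\tfrac12\hbar^{k}\Tr T^{2k},& S_k&=\hbar^{k}S_0^{1/2}(T^{2k})_{hh}S_0^{1/2}&&\text{(strict).}
    \end{aligned}
  \end{equation*}
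\end{prop}
\begin{proof}
  Assume first that $s=0$. A unitary change of basis brings $Z$ to the
  block column $(S_0^{1/2},0,\dots,0)$, and leaves $M$ with the same
  law and independent of $Z$. We call this first block the level $h$.

  In the weak model, the part of the first block column of
  $\hbar^{-1/2}M$ below the diagonal is a Gaussian $r(L-1)\times r$
  matrix. A unitary transformation of the other blocks brings it to
  $(W_h^{1/2},0,\dots,0)$. The remaining corner is again an
  independent GUE matrix, and we iterate. We get $M=\hbar^{1/2}T$.

  In the strict model, $M=\hbar YY^\dagger$ with $Y$ Gaussian of size
  $rL\times(rL+c)$. We reduce $Y$ in the same way, acting alternately
  on its columns and on its rows, starting with the columns. This
  gives a block bidiagonal matrix followed by $c$ zero columns. Its
  blocks are square roots of independent Wishart matrices of shapes
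  $rL+c,\ r(L-1),\ r(L-1)+c,\dots,r,\ r+c$. Thus $M$ is the restriction
  of $\hbar T^2$ to the odd levels.

  In the new basis $(Z,MZ,\dots,M^{L-1}Z)$ is block triangular. Up to
  a constant, $|\Delta|^2$ is $\prod_{i=1}^{h+1}\det(W_i)^i$ in the
  weak model, and $\prod_{i=1}^{h+1}\det(W_i)^{\lfloor i/2\rfloor}$ in
  the strict model. Biasing by $|\Delta|^{2s}$ therefore preserves
  independence and gives the announced shapes.
\end{proof}

\subsection{The loop equations}
\label{sec:loop}

Let $Q$ be a polynomial in the traces of the powers of $M$. For
$k\geq0$, $\sigma\in\Sym_k$ and $P=x_1^{a_1}\cdots x_k^{a_k}$, we set
\begin{equation*}
  \langle P,\sigma\rangle_k^Q=\E\Bigl[Q\sum_{i\in[r]^k}\prod_{p=1}^k(S_{a_p})_{i_p\,i_{\sigma(p)}}\Bigr].
\end{equation*}
We extend this linearly in $P$, and omit $Q$ when $Q=1$. The bracket
is invariant under a relabelling of $[k]$. We denote by $s_{ij}$ the
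transposition of $i$ and $j$, by $\partial_i$ the derivative in $x_i$,
and by $\partial_{ij}P=(P-P^{s_{ij}})/(x_i-x_j)$ the divided
difference.

\begin{lemma}\label{lem:loop}
  For $\sigma\in\Sym_k$ and $a\geq1$, we have
  \begin{align}
    \langle1,\sigma\rangle_k&=\sum_{\tau\in\Sym_k}t^{\#\tau}r^{\#(\sigma\tau^{-1})},\label{eq:initial}\\
    \langle P,\sigma\rangle_k^{\eps Q\Tr M^a}
      &=\langle x_{k+1}^aP,\sigma\rangle_{k+1}^Q-\sum_{j=1}^k\langle x_j^aP,\sigma\rangle_k^Q,\label{eq:insertion}\\
    \hbar^{-1}\langle v_0(x_1)P,\sigma\rangle_k
      &=\langle\partial_{1,k+1}P,\sigma s_{1,k+1}\rangle_{k+1}
        -\eps\langle\partial_1P,\sigma\rangle_k
        -\sum_{j=2}^k\langle\partial_{1j}P,\sigma s_{1j}\rangle_k .\label{eq:loop}
  \end{align}
  In \eqref{eq:loop} we assume $k\geq1$ and, in the strict model, that
  $x_1$ divides $P$.
\end{lemma}
\begin{proof}
  Equation \eqref{eq:initial} is \eqref{eq:wick} for $S_0$. For the
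  other two, we treat the entries of $M$, $Z$ and $Z^\dagger$ as
  independent variables. For a polynomial vector field $\delta$ and a
  polynomial $G$, integration by parts gives
  \begin{equation}\label{eq:ibp}
    \E\bigl[\delta G+G\,(\operatorname{div}\delta+\delta\log\rho)\bigr]=0 .
  \end{equation}
  There is no boundary term in the strict model, as $\rho$ vanishes
  when $\det M=0$.

  Take first $\delta Z=M^aZ$, $\delta M=0$ and $\delta Z^\dagger=0$.
  Then $\delta\Delta=\Delta\Tr M^a$, $\delta\bar\Delta=0$,
  $\operatorname{div}\delta=r\Tr M^a$ and $\delta S_b=S_{a+b}$. Hence
  $\eps\E[G\Tr M^a]=\E[G\Tr S_a]-\E[\delta G]$, which is
  \eqref{eq:insertion}.

  Now let $B$ be a constant $r\times r$ matrix and $a\geq0$, with
  $a\geq1$ in the strict model. Put $\Pi=ZBZ^\dagger$ and
  $\Omega=\sum_{b+b'=a-1}M^b\Pi M^{b'}$, and take
  \begin{equation*}
    \delta M=\Pi M^a,\qquad\delta Z=0,\qquad\delta Z^\dagger=-Z^\dagger\Omega .
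  \end{equation*}
  The columns of $\delta(M^jZ)$ are combinations of those of the
  $M^iZ$ with $i<j$, so $\delta\Delta=0$. For $\bar\Delta$, whose rows
  are those of the $Z^\dagger M^j$, we write
  $\delta M=M^a\Pi+[\Omega,M]$. The first term does not contribute,
  for the same reason. The second one, together with
  $\delta Z^\dagger$, changes $Z^\dagger M^j$ by
  $-Z^\dagger M^j\Omega$. Thus $\delta\bar\Delta=-\bar\Delta\Tr\Omega$.

  The divergence in the variable $M$ is
  $\sum_{b+b'=a-1}\Tr(BS_b)\Tr M^{b'}$. In the variable $Z^\dagger$,
  the first factor $Z^\dagger$ of $\delta Z^\dagger$ gives
  $-r\Tr\Omega$, and the factor $Z^\dagger$ inside $\Pi$ cancels the
  previous sum. Since $\Tr\Omega=a\Tr(BS_{a-1})$, equation
  \eqref{eq:ibp} becomes
  \begin{equation}\label{eq:ibp2}
    c\,\E\bigl[G\Tr(BZ^\dagger M^av_0(M)Z)\bigr]
    =\E\Bigl[G\sum_{b+b'=a-1}\Tr(BS_bS_{b'})\Bigr]-\eps a\,\E\bigl[G\Tr(BS_{a-1})\bigr]+\E[\delta G].
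  \end{equation}
  Moreover,
  \begin{equation*}
    \delta S_{a'}=\Bigl(\sum_{b=0}^{a'-1}-\sum_{b=0}^{a-1}\Bigr)S_b\,B\,S_{a+a'-1-b},
    \qquad
    -\partial_{1j}(x_1^ax_j^{a'})=\Bigl(\sum_{b=0}^{a'-1}-\sum_{b=0}^{a-1}\Bigr)x_j^b\,x_1^{a+a'-1-b}.
  \end{equation*}
  We apply \eqref{eq:ibp2} with $a=a_1$, with $B$ the elementary matrix
  at position $(i_{\sigma(1)},i_1)$, and with
  $G=\prod_{p\geq2}(S_{a_p})_{i_pi_{\sigma(p)}}$. Then
  $(S_bBS_{b'})_{i_ji_{\sigma(j)}}=(S_b)_{i_ji_{\sigma(1)}}(S_{b'})_{i_1i_{\sigma(j)}}$,
  so varying the $j$-th factor of $G$ replaces $\sigma$ by
  $\sigma s_{1j}$. Summing on $i\in[r]^k$ gives \eqref{eq:loop}.
\end{proof}

These equations compute all the moments. Equation \eqref{eq:insertion}
removes the factors $\eps\Tr M^a$ one at a time. After a relabelling,
\eqref{eq:loop} expresses the bracket of a non-constant monomial
through brackets of smaller degree. Finally, \eqref{eq:initial}
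evaluates the brackets of degree zero. In particular, for
$\mathbf k=(k_1,\dots,k_l)$ there is a polynomial $\mu_{\mathbf k}$
such that
\begin{equation}\label{eq:def-mu}
  \E\prod_{i=1}^l\bigl(\eps\Tr M^{k_i}\bigr)=\mu_{\mathbf k}(t,r,\eps,\hbar).
\end{equation}

\section{Expansion over labelled maps}
\label{sec:maps}

\subsection{Labelled maps and permutations}
\label{sec:permutations}

Let $\theta\in\Sym_m$, and let $\gamma\colon[m]\to\Z$ satisfy
$|\gamma(\theta(p))-\gamma(p)|\leq1$ for all $p$. We see the cycles of
$\theta$ as polygons. The corner $p$ has label $\gamma(p)$, and the
side $p$ goes from the corner $p$ to the corner $\theta(p)$. This side
is an ascent, is flat, or is a descent, according to the sign of
$\gamma(\theta(p))-\gamma(p)$.

A \emph{gluing} is an involution $\alpha$ of $[m]$ without fixed point
such that $\gamma\circ\alpha=\gamma\circ\theta$. Gluing each side $p$
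to the side $\alpha(p)$ gives a labelled map, possibly disconnected.
Its vertices are the cycles of $\theta\alpha$, and its local minima
are those cycles that contain no descent. Following \cite{Buc25}, we
say that $\sigma\in\Sym_m$ is \emph{compatible} if it preserves
$\gamma$, fixes each ascent, permutes the descents, and is an
involution without fixed point on the flat sides.

The next lemma is a form of the bijection of Bouttier, Fusy and
Guitter \cite{BFG14}, which was written in terms of compatible
permutations in \cite{Buc25}. We include a short proof.

\begin{lemma}\label{lem:bijection}
  There is a bijection $\alpha\mapsto\sigma$ from gluings to compatible
  permutations with the following properties. The cycles of $\sigma$
  on the descents starting from label $i$ correspond to the vertices
  of label $i$ that are not local minima. The cycles of
  $\theta\sigma^{-1}$ correspond to the local minima.
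\end{lemma}
\begin{proof}
  We let $\sigma=\alpha$ on the flat sides, and we let $\sigma$ act on
  the descents as the first return map of $\theta\alpha$. The first
  property is then clear. For an ascent $a$, let $\beta(a)$ be the
  first descent in the sequence
  $\theta(a),\,\theta\alpha\theta(a),\,(\theta\alpha)^2\theta(a),\dots$
  Then $\sigma=\beta\alpha$ on the descents. In particular, $\beta$ is
  a bijection from the ascents ending at label $i$ to the descents
  starting from label $i$.

  This bijection only depends on the restriction of $\alpha$ to the
  sides whose two labels are at least $i$. Moreover, there are as many
  ascents as descents between two consecutive labels, so any pairing
  of ascents with descents above $i$ extends below $i$. Given a
  compatible $\sigma$, the formula $\alpha=\beta^{-1}\sigma$ thus
  constructs its unique preimage, from the largest label down to the
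  smallest.

  Let $\lambda=\theta\sigma^{-1}$. We claim that if $p$ has label $i$
  and is not a descent, then the orbit of $p$ under $\lambda$ first
  returns to the labels at most $i$ at the corner $\theta\alpha(p)$.
  This is clear if $p$ is flat. If $p$ is an ascent, we use decreasing
  induction on $i$. The orbit goes to $\theta(p)$. It then follows
  $\theta\alpha$ at label $i+1$, with excursions above, until it
  reaches $\beta(p)$. Its next point is
  $\theta\sigma^{-1}\beta(p)=\theta\alpha(p)$, as claimed.

  A cycle of $\lambda$ with smallest label $i$ contains no descent
  starting from label $i$. By the claim, its corners of label $i$ form
  a local minimum. Conversely, the claim shows that each local minimum
  comes from exactly one such cycle.
\end{proof}

\begin{prop}\label{prop:moments}
  Let $\theta$ have cycles of lengths $k_1,\dots,k_l$. Then
  \begin{equation*}
    \E\prod_{i=1}^l\Tr T^{k_i}=\sum_{\gamma,\alpha}r^{\#\{\text{local minima}\}}\prod_{\text{other vertices }y}t_{\gamma(y)},
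  \end{equation*}
  where $\gamma$ takes its values in $\{0,\dots,h\}$, with no flat side
  in the strict model, and $\alpha$ is a gluing. Replacing
  $\Tr T^{k_1}$ by $\Tr(T^{k_1})_{hh}$ amounts to requiring that the
  first corner of the first polygon has label $h$.
\end{prop}
\begin{proof}
  We conjugate $T$ by the block diagonal matrix with blocks
  $G_i=W_1^{1/2}\cdots W_i^{1/2}$, where $G_0=1$. This does not change
  the traces in the statement. The blocks at positions $(i-1,i)$,
  $(i,i)$ and $(i,i-1)$ become $1$, $G_iA_iG_i^{-1}$ and
  $G_{i-1}W_iG_{i-1}^{-1}$. By \eqref{eq:wick}, the joint moments of
  the entries of $A_i$ or $W_i$ are invariant under conjugation by any
  fixed invertible matrix. Integrating first the $A_i$, and then
  $W_h,\dots,W_1$ in this order, we may erase all the $G_i$.

  We now expand the traces. Each corner $p$ receives a level
  $\gamma(p)$ and an index $i_p\in[r]$. By \eqref{eq:wick}, we get a
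  sum on compatible permutations $\sigma$, with a factor $t_i$ for
  each cycle of descents starting from label $i$, and with the
  constraints $i_{\theta(p)}=i_{\sigma(p)}$. The sum on the indices
  gives $r^{\#(\theta\sigma^{-1})}$. We conclude with Lemma
  \ref{lem:bijection}.
\end{proof}

\subsection{The limit $\eps\to0$}
\label{sec:limit}

We write $\E_g[G]=\E[G\,e^{\Tr U(M)}]/\E[e^{\Tr U(M)}]$, which is a
formal series in $g$. In the weak model, we set
\begin{equation*}
  \Psi_k=\int_0^tF_k(\tau,w)\,\mathrm d\tau .
\end{equation*}
In the strict model we keep $c$ as a variable, and put $t'=t+w+c$. For
a labelled map, let $i_0$ and $i_1$ be the numbers of vertices of even
and odd label that are not local minima. Let $\tilde F_k(t,t',w)$ be
obtained from \eqref{eq:def-F} by replacing $t^{i_0+i_1}$ by
$\frac12(t^{i_0}t'^{\,i_1}+t^{i_1}t'^{\,i_0})$. We set
\begin{equation}\label{eq:def-Psi}
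  \Psi_k=\int_0^t\tilde F_k(\tau,\tau+t'-t,w)\,\mathrm d\tau .
\end{equation}
For $t'=t$, that is for $c=-w$, this is again
$\int_0^tF_k(\tau,w)\,\mathrm d\tau$.

In both models, $\Psi_k^\hbar$ denotes the same series with an extra
weight $\hbar$ per edge. The number of edges is determined by $k$ and
by the monomial in $g$. Finally, $F_k^{\max}$ is the part of $F_k$
coming from maps whose root vertex has maximal label.

\begin{prop}\label{prop:limit}
  Each coefficient of the series $\eps\,\E_g[\Tr M^k]$ is, for $L$
  large enough, a polynomial in $t,r,\eps$ and $\hbar^{\pm1}$. At
  $\eps=0$ and $r=w$, these polynomials are the coefficients of
  $\Psi_k^\hbar$, with $c=1/\hbar$.

  Furthermore, $\Psi_k=tF_k^{\max}$ in the weak model. In the strict
  model, $\Psi_k$ vanishes when $t'=0$, and equals $tF_k^{\max}$ when
  $t'=t$.
\end{prop}
\begin{proof}
  We use Propositions \ref{prop:tridiagonal} and \ref{prop:moments}.
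  The division by $\E[e^{\Tr U(M)}]$ removes the components that do
  not contain the first polygon. The factors $1/k$ in $U$ and the
  factorials in the exponential remove the numbering of the other
  polygons and of their corners. Hence $\E_g[\Tr M^k]$ is a sum on
  rooted maps with actual labels in $\{0,\dots,h\}$. The weights are
  those of Proposition \ref{prop:moments}, times $\hbar$ per edge and
  $g_j$ per non-root face of size $j$. There is a global factor $1/2$
  in the strict model.

  As in \cite{Buc25}, we now sum on the translates of a fixed labelled
  map with Faulhaber's formula. In the strict model we treat the even
  and the odd translates separately. In each case, the weight of the
  $i$-th translate is a polynomial in $\eps i$ and $\eps$, and $i$
  runs from $0$ to $L-L_0$ for some constant $L_0$. Now
  $\eps\sum_{i=0}^{L-L_0}(\eps i)^a$ is a polynomial in $t$ and $\eps$,
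  equal to $t^{a+1}/(a+1)$ at $\eps=0$. This proves the first claim.

  Equation \eqref{eq:insertion} with $k=0$ gives
  $\eps\,\E_g[\Tr M^k]=\E_g[\Tr S_k]$. The matrix $S_0$ is independent
  of $T$, and its mean is $t$ times the identity. Hence
  $\E_g[\Tr S_k]$ is $t$ times the sum on rooted maps whose root vertex
  has label $h$, now without the factor $1/2$. For fixed $i$, the
  weight $t_{h-i}$ is a polynomial in $t,r,\eps,c$. At $\eps=0$ it is
  $t$ in the weak model. In the strict model it is $t'$ for even $i$
  and $t$ for odd $i$, and the root vertex is not a local minimum.
  Comparing the two expressions gives the second claim.
\end{proof}

\section{Duality with the Cherednik algebra}
\label{sec:duality}

We now evaluate the polynomials \eqref{eq:def-mu} at $t=-N$, where $N$
is a positive integer. From now on $\eps$ and $\hbar$ are
indeterminates. Let $n=rN$, and let $\lambda$ be the rectangular
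partition with $r$ rows and $N$ columns. We denote by $\tr_\lambda$
the corresponding irreducible character of $\Sym_n$, normalized by
$\tr_\lambda(1)=1$, and by $\ee_\lambda$ the corresponding central
idempotent.

We use the formula of Stanley \cite{Sta03}: for $\sigma\in\Sym_k$ and
$k\leq n$,
\begin{equation}\label{eq:stanley}
  \sum_{\tau\in\Sym_k}(-N)^{\#\tau}r^{\#(\sigma\tau^{-1})}=(-1)^k\frac{n!}{(n-k)!}\tr_\lambda(\sigma).
\end{equation}
For $k>n$ the left-hand side is zero. Indeed, it is the coefficient of
$\sigma$ in $\prod_{i=1}^k(J_i-N)(J_i+r)$, where
$J_i=\sum_{j<i}s_{ij}$ are the Jucys--Murphy elements. A symmetric
polynomial in the $J_i$ acts on an irreducible representation by its
value at the contents of the diagram, and a diagram with more than
$rN$ boxes has a box of content $N$ or $-r$.

\subsection{A linear form on the Cherednik algebra}
\label{sec:form}

Let $\kk=\C[\eps,g]$. The rational Cherednik algebra is generated over
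$\kk$ by $\Sym_n$, by commuting elements $x_1,\dots,x_n$, and by
commuting elements $y_1,\dots,y_n$. The relations are
$\sigma x_i=x_{\sigma(i)}\sigma$, $\sigma y_i=y_{\sigma(i)}\sigma$, and
\begin{equation}\label{eq:dunkl}
  [y_i,P]=\eps\,\partial_iP+\sum_{j\neq i}(\partial_{ij}P)\,s_{ij}
  \qquad\text{for }P=P(x_1,\dots,x_n).
\end{equation}
In the weak model, we call this algebra $H$ and set
$R=\kk[x_1,\dots,x_n]$. In the strict model, we invert
$x_1\cdots x_n$ in both $H$ and $R$. By the
Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 1.3]{EG02},
multiplication is a linear isomorphism
\begin{equation}\label{eq:pbw}
  R\otimes\C[\Sym_n]\otimes\C[y_1,\dots,y_n]\longrightarrow H .
\end{equation}

Until Section \ref{sec:proof-main}, we replace \eqref{eq:def-v} by
\begin{equation}\label{eq:v-hbar}
  v=\hbar^{-1}v_0-U',
\end{equation}
and we set $\eta_i=\hbar\,(y_i+v(x_i))\in H[\hbar]$. By
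\eqref{eq:dunkl} we have $[y_i,v(x_j)]=[y_j,v(x_i)]$, so the $\eta_i$
commute. It follows that
\begin{equation*}
  x_i^*=x_i,\qquad\sigma^*=\sigma^{-1},\qquad y_i^*=-y_i-v(x_i)
\end{equation*}
defines an involutive anti-automorphism of $H[\hbar^{\pm1}]$.

\begin{definition}
  Let $\kk'$ be a commutative $\kk$-algebra. A $\kk$-linear map
  $\psi\colon H\to\kk'[[\hbar]]$, extended linearly in $\hbar^{\pm1}$,
  is \textbf{admissible} if $\psi(fy_i)=\psi(\eta_if)=0$ for all
  $f\in H$ and $i\in[n]$.
\end{definition}

The form constructed in the next lemma is a deformation of the
Gaussian form on standard modules, see \cite{ES09}.

\begin{lemma}\label{lem:form}
  An admissible map is determined by its restriction to $\Sym_n$.
  There is an admissible $\varphi\colon H\to\kk[[\hbar]]$ whose
  restriction is $\tr_\lambda$. For $f\in H$ and $\sigma\in\Sym_n$, it
  satisfies $\varphi(f^*)=\varphi(f)$ and
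  \begin{equation}\label{eq:invariance}
    \varphi(\sigma f\sigma^{-1})=\varphi(f\ee_\lambda)=\varphi(f).
  \end{equation}
  Any admissible $\psi$ that satisfies \eqref{eq:invariance} is equal
  to $\psi(1)\varphi$.
\end{lemma}
\begin{proof}
  By \eqref{eq:pbw}, $\mathcal M=H/\sum_iHy_i$ is isomorphic to
  $R\otimes\C[\Sym_n]$. Modulo $\hbar$ we have $\eta_i=v_0(x_i)$, and
  the $v_0(x_i)$ form a regular sequence in $R$ with quotient $\kk$.
  Let $\psi$ be admissible and zero on $\Sym_n$. If $\psi\neq0$, its
  lowest non-zero coefficient in $\hbar$ vanishes on the $Hy_i$, on
  the $v_0(x_i)H$ and on $\Sym_n$. These span $H$, so $\psi=0$.

  The inclusion of $\kk[\Sym_n]$, placed in degree zero, in the Koszul
  complex of the $v_0(x_i)$ acting on $\mathcal M$ is a
  quasi-isomorphism. Its cone $(C,d_0)$ is thus exact. Now consider
  the inclusion of $\kk[\Sym_n][[\hbar]]$ in the Koszul complex of the
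  commuting operators $\eta_i$ acting on $\mathcal M[[\hbar]]$. Its cone
  has the form $(C[[\hbar]],d_0+\hbar d_1)$. It is exact, since a
  primitive of a cycle can be found order by order. Therefore
  \begin{equation*}
    \mathcal M[[\hbar]]=\kk[\Sym_n][[\hbar]]\oplus\sum_i\eta_i\mathcal M[[\hbar]].
  \end{equation*}
  We define $\varphi$ by projecting on the first summand and applying
  $\tr_\lambda$.

  The maps $f\mapsto\varphi(\sigma f\sigma^{-1})$ and
  $f\mapsto\varphi(f\ee_\lambda)$ are admissible and restrict to
  $\tr_\lambda$, so they are equal to $\varphi$. The map
  $f\mapsto\varphi(f^*)$ vanishes on $Hy_i$ and $\eta_iH$, because
  $\eta_i^*=-\hbar y_i$. It is thus determined by its values on the
  elements $P\sigma$ with $P\in R$, which are in $\kk[[\hbar]]$. Hence
  it is admissible, and equal to $\varphi$. Finally, if $\psi$
  satisfies \eqref{eq:invariance}, its restriction to $\Sym_n$ is a
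  class function that lies in the block of $\lambda$. It is therefore
  $\psi(1)\tr_\lambda$.
\end{proof}

\subsection{The moments at negative $t$}
\label{sec:negative}

We write $p_k=x_1^k+\dots+x_n^k$. We denote by $\varphi_0$ the form of
Lemma \ref{lem:form} constructed with $U=0$.

\begin{prop}\label{prop:duality}
  For all $\mathbf k=(k_1,\dots,k_l)$, we have
  \begin{equation*}
    \mu_{\mathbf k}(-N,r,\eps,\hbar)=(-1)^l\varphi_0(p_{k_1}\cdots p_{k_l}).
  \end{equation*}
\end{prop}
\begin{proof}
  For a symmetric polynomial $Q$ in $x_1,\dots,x_n$, a polynomial $P$
  in $x_1,\dots,x_k$ and $\sigma\in\Sym_k$, set
  \begin{equation*}
    \{P,\sigma\}_k^Q=(-1)^k\frac{n!}{(n-k)!}\,\varphi_0(QP\sigma^{-1})
  \end{equation*}
  if $k\leq n$, and $\{P,\sigma\}_k^Q=0$ otherwise. By
  \eqref{eq:invariance}, this bracket is invariant under a relabelling
  of $[k]$. We check that it satisfies the three equations of Lemma
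  \ref{lem:loop}, with $t=-N$ and with $-p_a$ in place of
  $\eps\Tr M^a$.

  Equation \eqref{eq:initial} is \eqref{eq:stanley}. For
  \eqref{eq:insertion}, we split $-p_a$ into the terms $j\leq k$ and
  $j>k$. By \eqref{eq:invariance}, the latter all contribute as the
  term $j=k+1$. This gives a factor $-(n-k)$, which is the ratio of
  the normalizations of the brackets of orders $k+1$ and $k$. For
  \eqref{eq:loop}, admissibility and \eqref{eq:dunkl} give
  \begin{equation*}
    \hbar^{-1}\varphi_0\bigl(v_0(x_1)P\sigma^{-1}\bigr)
    =-\varphi_0\bigl([y_1,P]\sigma^{-1}\bigr)
    =-\eps\varphi_0\bigl((\partial_1P)\sigma^{-1}\bigr)
    -\sum_{j=2}^n\varphi_0\bigl((\partial_{1j}P)(\sigma s_{1j})^{-1}\bigr),
  \end{equation*}
  and we group the terms $j>k$ in the same way. The recursion that
  produces $\mu_{\mathbf k}$ uses nothing else, so it also computes
  $(-1)^l\varphi_0(p_{k_1}\cdots p_{k_l})$.
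\end{proof}

\begin{corol}\label{corol:Psi}
  For $t=-N$, $w=r$ and $c=1/\hbar$, we have
  $\Psi_k^\hbar=-\varphi(p_k)\vert_{\eps=0}$.
\end{corol}
\begin{proof}
  Let $\mathcal E=\exp(-\eps^{-1}\sum_iU(x_i))$. The coefficients of
  $\eps\,\E_g[\Tr M^k]$ are polynomials in $\eps^{-1}$ and the
  $\mu_{\mathbf k}$. They coincide with the polynomials of Proposition
  \ref{prop:limit}, since they take the same values for large $L$. By
  Proposition \ref{prop:duality}, setting $t=-N$ in this series gives
  $-\varphi_0(\mathcal Ep_k)/\varphi_0(\mathcal E)$.

  As $\mathcal E$ is symmetric, \eqref{eq:dunkl} gives
  $(\hbar y_i+v_0(x_i))\mathcal E=\mathcal E\eta_i$. Hence
  $f\mapsto\varphi_0(\mathcal Ef)$ is admissible, with
  $\kk'=\C[\eps^{\pm1}][[g]]$, and it satisfies \eqref{eq:invariance}.
  By Lemma \ref{lem:form}, the ratio above is $-\varphi(p_k)$. It
  remains to set $\eps=0$ and to use Proposition \ref{prop:limit}.
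\end{proof}

\section{The quadratic system}
\label{sec:system}

In this section we set $\eps=0$, in both $H$ and $\varphi$. We
construct from $\varphi$ a solution of the system of Theorem
\ref{thm:main}, for $t=-N$ and $w=r$.

\subsection{A character of the center}
\label{sec:center}

Let $\ee=\frac1{n!}\sum_{\sigma\in\Sym_n}\sigma$ and
$\mathcal A=\ee H[\hbar^{\pm1}]\ee$. We use the Satake isomorphism of
Etingof and Ginzburg \cite[Theorem 3.1]{EG02}: for the rational
Cherednik algebra at $\eps=0$, the map $z\mapsto z\ee$ is an
isomorphism from the center onto $\ee H\ee$. This remains true after
extending the scalars, and after inverting the central element
$x_1\cdots x_n$. In particular, $\mathcal A$ is commutative, and we
can define
\begin{equation*}
  \chi\colon\mathcal A\to\C[g]((\hbar)),\qquad\chi(z\ee)=\varphi(z)\quad\text{for $z$ central.}
\end{equation*}
If $z\in H$ is central, $f\mapsto\varphi(zf)$ is admissible and
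satisfies \eqref{eq:invariance}. Lemma \ref{lem:form} gives
$\varphi(zf)=\varphi(z)\varphi(f)$. Hence $\chi$ is a ring
homomorphism. It is invariant under $*$, as $\varphi$ is.

For $a,b\geq0$, we set
\begin{equation}\label{eq:def-u}
  C_{a,b}=n\,\ee\,x_1^ay_1^b\,\ee\in\mathcal A,\qquad
  u_{b+1}(x)=-\sum_{a\geq0}\chi(C_{a,b})\,x^{-a-1}.
\end{equation}
Since $C_{k,0}=p_k\ee$ and $p_k$ is central, Corollary
\ref{corol:Psi} reads
\begin{equation}\label{eq:u1}
  [x^{-k-1}]\,u_1=\Psi_k^\hbar\qquad\text{for }k\geq1 .
\end{equation}

To compute with the $C_{a,b}$, let $\mathcal V$ be the subspace of
$H[\hbar^{\pm1}]\ee$ that is invariant under left multiplication by
the stabilizer of $1$ in $\Sym_n$. It is a right $\mathcal A$-module.
Let $X,Y\in\End_{\mathcal A}(\mathcal V)$ be the left multiplications
by $x_1$ and $y_1$. Let $\iota\colon\mathcal A\to\mathcal V$ be the
inclusion, and $\pi\colon\mathcal V\to\mathcal A$ the left
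multiplication by $n\ee$. Identifying $\End_{\mathcal A}(\mathcal A)$
with $\mathcal A$, we have $C_{a,b}=\pi X^aY^b\iota$. The element
$1+\sum_{j\geq2}s_{1j}$ acts on $\mathcal V$ as $n\ee$. Thus
\eqref{eq:dunkl} gives the Calogero--Moser relation
\begin{equation}\label{eq:CM}
  1+[Y,X]=\iota\pi .
\end{equation}

\begin{lemma}\label{lem:leading}
  The series \eqref{eq:def-u} satisfy condition (i) of Theorem
  \ref{thm:main} with $t=-N$ and $w=r$.
\end{lemma}
\begin{proof}
  Grade the rational Cherednik algebra by $\deg x_i=1$ and
  $\deg y_i=-1$. If $b>a$, then $C_{a,b}=z\ee$ for a central element
  $z$ of negative degree. By \eqref{eq:pbw}, applied before inverting
  the $x_i$, we have $z\in\sum_iHy_i$. Thus $\chi(C_{a,b})=0$, and
  $u_j=O(x^{-j})$.

  It remains to compute $\chi(C_{a,a})$. Let $\Theta=XY$. By
  \eqref{eq:CM} and induction on $a$,
  \begin{equation*}
    X^a\Theta=(\Theta+a)X^a-\sum_{j=1}^aX^j\iota\pi X^{a-j}.
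  \end{equation*}
  We compose on the right with $Y^a\iota$. The sum then involves the
  elements $C_{a-j,a}$, which are in the kernel of $\chi$. Writing
  $z^{\overline a}=z(z+1)\cdots(z+a-1)$, we get by induction
  $\chi(C_{a,a})=\chi(\pi\Theta^{\overline a}\iota)$. We also have
  $(z-\Theta)^{-1}=\sum_{a\geq0}\Theta^{\overline a}/z^{\overline{a+1}}$
  as series in $1/z$. Therefore
  \begin{equation}\label{eq:diag}
    1+\sum_{j\geq1}\frac{[x^{-j}]u_j}{z^{\overline j}}=1-\chi\bigl(n\,\ee\,(z-x_1y_1)^{-1}\ee\bigr).
  \end{equation}

  We use the Dunkl--Opdam elements $\zeta_i=x_iy_i+J_i$, which commute
  \cite{DO03}. With $s_i=s_{i,i+1}$, we have
  $\zeta_{i+1}s_i=s_i\zeta_i+1$, and $s_i$ commutes with the other
  $\zeta_j$. Put $\xi_i=(z-\zeta_i)^{-1}$. Then
  $s_i\xi_i\ee=(1-\xi_i)\xi_{i+1}\ee$, and so
  \begin{equation*}
    n\,\ee\,\xi_1\ee=\sum_{i=1}^ns_{i-1}\cdots s_1\,\xi_1\ee
    =\sum_{i=1}^n(1-\xi_1)\cdots(1-\xi_{i-1})\,\xi_i\,\ee
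    =\Bigl(1-\prod_{i=1}^n(1-\xi_i)\Bigr)\ee .
  \end{equation*}

  A symmetric polynomial $f(\zeta)$ is central. Indeed, it commutes
  with $\Sym_n$ by the relations above. If $\omega$ is the cycle
  $i\mapsto i+1$, \eqref{eq:dunkl} gives
  $x_1\omega\,\zeta_i=\zeta_{i+1}\,x_1\omega$, with indices modulo
  $n$. Hence $f(\zeta)$ commutes with $x_1$. It commutes with
  $\zeta_1=x_1y_1$, and $x_1$ is not a zero divisor, so it commutes
  with $y_1$.

  Moreover, $f(\zeta)=f(J)$ modulo $\sum_iHy_i$. Thus
  $\chi(f(\zeta)\ee)$ is the value of $f$ at the contents of $\lambda$.
  The right-hand side of \eqref{eq:diag} is then
  \begin{equation*}
    \prod_{i=0}^{r-1}\prod_{j=0}^{N-1}\frac{z+i-j-1}{z+i-j}
    =\frac{(z-N)^{\overline r}}{z^{\overline r}}
    =\sum_{j\geq0}j!\binom{-N}{j}\binom rj\frac1{z^{\overline j}},
  \end{equation*}
  by the Chu--Vandermonde identity.
\end{proof}

\subsection{An identity between pseudo-differential operators}
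\label{sec:operators}

We consider formal pseudo-differential operators
$\sum_{j\leq j_0}f_j(x)\partial^j$, where $\partial=\mathrm d/\mathrm dx$
and the $f_j$ are Laurent series in $1/x$. We set
$\partial^*=-\partial-v(x)$, which is invertible. The next lemma
explains formula \eqref{eq:def-q}.

\begin{lemma}\label{lem:normal-form}
  Let $(f_{ij})_{i,j\geq0}$ be Laurent series with $f_{ij}=f_{ji}$.
  There is a unique sequence $(q_j[f])_{j\geq0}$ of Laurent series such
  that
  \begin{equation*}
    \sum_{i,j\geq0}(\partial^*)^{-i}f_{ij}\,\partial^{-j}=\sum_{j\geq0}(\partial^*)^{-j}q_j[f]\,\partial^{-j}.
  \end{equation*}
  It is given by
  \begin{equation*}
    q_j[f]=f_{jj}+\sum_{a=1}^j\sum_{b=0}^a(-1)^b\frac{a+b}a\binom abD^{a-b}f_{j-a,j+b}.
  \end{equation*}
\end{lemma}
\begin{proof}
  The $j$-th term on the right has order $-2j$ and leading coefficient
  $(-1)^jq_j[f]$, which gives uniqueness. Let $\mathsf P$ be the left
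  multiplication by $\partial^*$, and $\mathsf Q$ the right
  multiplication by $\partial$. They commute, and
  $(\mathsf P+\mathsf Q)f=Df$ for any Laurent series $f$. For $m\geq1$,
  the terms $(i-m,i)$ and $(i,i-m)$ on the left add up to
  $(\mathsf{PQ})^{-i}(\mathsf P^m+\mathsf Q^m)f_{i-m,i}$. We apply
  Waring's formula
  \begin{equation*}
    \mathsf P^m+\mathsf Q^m=\sum_{0\leq b\leq m/2}(-1)^b\frac m{m-b}\binom{m-b}b(\mathsf{PQ})^b(\mathsf P+\mathsf Q)^{m-2b},
  \end{equation*}
  and set $j=i-b$ and $a=m-b$.
\end{proof}

\begin{prop}\label{prop:system}
  The series \eqref{eq:def-u} satisfy condition (ii) of Theorem
  \ref{thm:main}, with $v$ given by \eqref{eq:v-hbar}.
\end{prop}
\begin{proof}
  Let $Y^*=-Y-v(X)$. We introduce the following operators, with
  coefficients in $\End_{\mathcal A}(\mathcal V)$:
  \begin{equation*}
    \mathsf R=(x-X)^{-1},\qquad\mathsf G=(\partial-Y)^{-1},\qquad
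    \mathsf G'=(\partial^*-Y^*)^{-1}.
  \end{equation*}
  They are expanded in powers of $x^{-1}$, $\partial^{-1}$ and
  $(\partial^*)^{-1}$ respectively. Set
  \begin{equation*}
    \begin{split}
      K&=1-\pi\mathsf{RG}\iota=1-\sum_{a,b\geq0}C_{a,b}\,x^{-a-1}\partial^{-b-1},\\
      K'&=1-\pi\mathsf G'\mathsf R\iota=1-\sum_{a,b\geq0}C_{a,b}^*\,(\partial^*)^{-b-1}x^{-a-1}.
    \end{split}
  \end{equation*}
  The operator $K$ is the wave operator of \cite{Wil98}. By
  \eqref{eq:CM} we have $\iota\pi=[\partial-Y,x-X]$, and so
  $\mathsf R\iota\pi\mathsf R=\mathsf R(\partial-Y)-(\partial-Y)\mathsf R$.
  It follows that
  \begin{equation*}
    \begin{split}
      K'K&=1-\pi\bigl(\mathsf G'\mathsf R+\mathsf{RG}-\mathsf G'\mathsf R\iota\pi\mathsf{RG}\bigr)\iota\\
         &=1-\pi\,\mathsf G'\bigl(\partial^*-Y^*+\partial-Y\bigr)\mathsf{RG}\,\iota
           =1+\pi\,\mathsf G'\,\frac{v(x)-v(X)}{x-X}\,\mathsf G\,\iota .
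    \end{split}
  \end{equation*}
  We apply the homomorphism $\chi$ to the coefficients. As
  $\chi(C_{a,b}^*)=\chi(C_{a,b})$, we obtain
  \begin{equation*}
    \sum_{i,j\geq0}(\partial^*)^{-i}u_iu_j\,\partial^{-j}=\sum_{i,j\geq0}(\partial^*)^{-i}f_{ij}\,\partial^{-j}.
  \end{equation*}
  Here $f_{00}=1$, $f_{0j}=f_{j0}=0$ for $j\geq1$, and
  \begin{equation*}
    f_{ij}=\chi\Bigl(n\,\ee\,(y_1^*)^{i-1}\,\frac{v(x)-v(x_1)}{x-x_1}\,y_1^{j-1}\,\ee\Bigr)\qquad\text{for }i,j\geq1 .
  \end{equation*}
  This array is symmetric, because $\chi$ is invariant under $*$. By
  Lemma \ref{lem:normal-form}, $q_j=q_j[f]$ for all $j\geq1$.

  In the weak model the $f_{ij}$ are polynomials in $x$, and $D$
  preserves polynomials. In the strict model they are Laurent
  polynomials with at most a simple pole at $0$, and $D$ raises the
  order of the pole by at most one. Only the terms with $a\leq j-1$
  contribute to $q_j[f]$, so its pole has order at most $j$.
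\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{corol:laws}}
\label{sec:proof-main}

\begin{lemma}\label{lem:triangular}
  Let $\Lambda$ be a commutative $\Q$-algebra, and let
  $t,w,c,\kappa\in\Lambda$ with $\kappa$ invertible. Take
  $v=\kappa x-U'$ in the weak model, and $v=\kappa-c/x-U'$ in the
  strict model. Then conditions (i) and (ii) have a unique solution in
  $\Lambda[[g,1/x]]$. Its coefficients are universal polynomials in
  $t,w,c,\kappa^{-1}$.
\end{lemma}
\begin{proof}
  Write $u_j=\sum_{m\geq0}u_{j,m}x^{-j-m}$. Condition (i) gives the
  $u_{j,0}$. Condition (ii) is a family of equations indexed by
  $j,m\geq1$. They are $[x^{-m}]q_j=0$ in the weak model, and
  $[x^{-j-m}]q_j=0$ in the strict model. Each has finitely many terms.

  Consider the terms of equation $(j,m)$ that contain no factor $U'$.
  In them, $D$ raises the degree in $x$ by at most one in the weak
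  model, and does not raise it in the strict model. Hence a product
  $u_{j-a,m_1}u_{j+b,m_2}$ can only appear if
  \begin{equation*}
    m_1+m_2\leq m-(j-a+b).
  \end{equation*}
  This includes the term $u_j^2$, for which $a=b=0$. Thus $m_1+m_2<m$,
  except for the term $(-\kappa)^ju_{j,m}$ coming from $D^ju_j$. The
  terms that contain $U'$ have an explicit factor $g_k$. The equations
  therefore determine the coefficients of the $u_{j,m}$ one at a time,
  by induction on the degree in $g$ and then on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Existence and uniqueness are given by Lemma \ref{lem:triangular}.
  Consider the solution with $\kappa=c=1/\hbar$, for which $v$ is
  \eqref{eq:v-hbar}. For $t=-N$ and $w=r$, it coincides with
  \eqref{eq:def-u}. This follows from Lemma \ref{lem:leading},
  Proposition \ref{prop:system}, and uniqueness over
  $\Lambda=\C((\hbar))$. It thus satisfies \eqref{eq:u1} for all
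  $N,r\geq1$. The coefficients in $g$ of both sides of \eqref{eq:u1}
  are polynomials in $t,w,\hbar^{\pm1}$, so \eqref{eq:u1} holds
  identically.

  In the weak model, we set $\hbar=1$ and differentiate in $t$.

  In the strict model, let $(\tilde u_j)$ be the solution with
  $\kappa=1$ and $c$ an indeterminate. Under the substitutions
  $u_j(x)\mapsto\hbar^{-j}u_j(x/\hbar)$ and
  $v(x)\mapsto\hbar^{-1}v(x/\hbar)$, the series $q_j(x)$ becomes
  $\hbar^{-2j}q_j(x/\hbar)$. The solution considered above is therefore
  $\hbar^{-j}\tilde u_j(x/\hbar)$, with $c=1/\hbar$ and each $g_i$
  replaced by $\hbar^ig_i$. In $[x^{-k-1}]\tilde u_1$, this rescaling
  amounts to a weight $\hbar$ per edge. Hence
  \begin{equation}\label{eq:general-c}
    [x^{-k-1}]\,\tilde u_1=\Psi_k\qquad\text{in }\Q[t,w,c][[g]].
  \end{equation}
  We set $c=-w$ and differentiate in $t$. In both models, the term
  $w/x$ in \eqref{eq:main} comes from condition (i).
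\end{proof}

\begin{remark}\label{rem:complexity}
  Give the coefficient of $\prod_kg_k^{\alpha_k}$ in $u_{j,m}$ the
  weight $j+m+\sum_kk\alpha_k$. Counting powers of $x$ as in Lemma
  \ref{lem:triangular} shows that it is computed from coefficients of
  smaller or equal weight. Maps with at most $E$ edges only require
  weights up to $2E+1$. For fixed $d$, there are polynomially many
  such coefficients. We can run the recursion for numerical values of
  $t$ and $w$ and then interpolate, since the polynomials we need have
  degree at most $E+2$.

  The same induction shows that $u_j=0$ for $j>w$ when $w$ is a
  positive integer. Indeed, $u_{j,0}=0$ for $j>w$, and every term of
  $q_j$ has a factor $u_i$ with $i\geq j$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corol:laws}]
  The three statements are linear in the numbers of maps, so we may
  also fix the size $k$ of the root face. Let $a_j$ be the number of
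  maps in our class with $j$ local minima. Let $\Psi$ be the
  homogeneous part of degree $\nu+1$ of the relevant coefficient of
  $\Psi_k$. We see it as a polynomial in $(t,w)$ in the weak model,
  and in $(t,t',w)$ in the strict model. With $t'=t$ in the latter
  case, we have
  \begin{equation}\label{eq:Psi-hom}
    \Psi=\sum_{j=1}^{\nu}\frac{a_j}{\nu+1-j}\,t^{\nu+1-j}w^j .
  \end{equation}
  The first statement is the identity $\Psi_k=tF_k^{\max}$ of
  Proposition \ref{prop:limit}.

  In the weak model, conditions (i) and (ii) are symmetric in $t$ and
  $w$. So is \eqref{eq:Psi-hom}, which gives
  $ja_j=(\nu+1-j)a_{\nu+1-j}$.

  In the strict model, $c=t'-t-w$ is symmetric in $t$ and $w$. By
  \eqref{eq:general-c}, so is $\Psi(t,t',w)$. By \eqref{eq:def-Psi},
  $(\partial_t+\partial_{t'})\Psi$ is symmetric in $t$ and $t'$. The
  difference $\Psi(t,t',w)-\Psi(t',t,w)$ thus depends only on $t-t'$
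  and $w$. It vanishes for $t=0$, by \eqref{eq:def-Psi} and Proposition
  \ref{prop:limit}. Hence $\Psi$ is symmetric in its three variables.
  At $t=t'=w=1$ we then have
  $(\partial_t+\partial_{t'})\Psi=2\partial_w\Psi$, that is
  \begin{equation*}
    \sum_ja_j=2\sum_j\frac{j\,a_j}{\nu+1-j}.\qedhere
  \end{equation*}
\end{proof}

\appendix
\section{The first coefficients}
\label{sec:examples}

We keep the notation $u_{j,m}$ of Lemma \ref{lem:triangular}. In the
weak model with $g=0$, the first equations give
\begin{equation*}
  u_{1,2}=tw(t+w),\qquad u_{2,2}=(2t+2w-1)\,u_{2,0},\qquad
  u_{1,4}=tw(2t^2+5tw+2w^2+1).
\end{equation*}
Hence $F_4=6t^2w+10tw^2+2w^3+w$. The first three terms count the
$2\cdot3^2$ labelled plane trees with two edges. The last one counts
the map with one vertex and one face on the torus.

In the strict model with $g=0$, we find $u_{j,1}=jt\,u_{j,0}$ for
$j\leq3$, and
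\begin{equation*}
  u_{1,2}=t^2w(2t+w),\qquad u_{2,2}=t(5t+2w-1)\,u_{2,0},\qquad
  u_{1,3}=t^2w(5t^2+6tw+w^2+1).
\end{equation*}
Thus $F_3=20t^3w+18t^2w^2+2tw^3+2tw$. Its planar part counts the
$5\cdot2^3$ Eulerian orientations with a single vertex of degree six.

Finally, keep only $g_2$ in the strict model. At first order we get
$[g_2]u_{2,1}=2t(2t+w)\,u_{2,0}$ and
$[g_2]u_{1,2}=t^2w(9t^2+10tw+2w^2+1)$, so that
\begin{equation*}
  F_2=6t^2w+2tw^2+g_2\bigl(36t^3w+30t^2w^2+4tw^3+2tw\bigr)+O(g_2^2).
\end{equation*}
The term $2g_2tw$ comes from the torus. At $t=1$, the planar part is
$2w(w+3)+2g_2\,w(w+6)(2w+3)$. This agrees with the expansion given
after Theorem 1.2 in \cite{BE25}, where the orientation of the root
edge is fixed and the factor $2$ is absent.

\end{document}
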